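\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fD}{\mathfrak D}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[Broad estimates for orthonormal systems]
{Broad estimates and the critical regularity of the Schr\"odinger maximal operator for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

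\keywords{Schr\"odinger equation, orthonormal system, pointwise convergence, multilinear restriction, quantum entropy}
\subjclass[2010]{35B45 (primary); 42B10, 35Q41 (secondary).}

\begin{abstract}
We prove a $k$-broad Fourier extension estimate for orthonormal systems with the optimal summability exponent $k/(k-1)$. The proof rests on an entropy inequality in which the index of the system is treated as quantum side information. We apply this inequality to Carleson's problem for infinitely many fermions and show that the necessary condition of Jeong, Ko and Shiraki is asymptotically sharp. With $p=\beta'$, the critical regularity for $\ell^\beta$ coefficients in dimension $d$ is
$\frac12+\frac d{2p}-\frac1{\sqrt p}+O(p^{-5/6})$,
uniformly for $2\le p\le (d+1)^2$. In particular, the critical summability exponent in $H^{1/2}(\R^d)$ is $1+(4+o(1))d^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

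\subsection{Maximal estimates for orthonormal systems}
Let $d\ge1$. Carleson's problem asks how much Sobolev regularity of $f$ ensures that $e^{it\Delta}f\to f$ almost everywhere as $t\to0$. The threshold is $\frac d{2(d+1)}$. This is due to Carleson \cite{Carleson} and Dahlberg--Kenig \cite{DK} when $d=1$, and to Bourgain \cite{Bourgain}, Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} in higher dimensions.

Motivated by the Strichartz estimates for orthonormal systems \cite{FLLS,FS}, Bez--Lee--Nakamura \cite{BLN} raised the same question for the density of infinitely many fermions. It leads to the estimate
\begin{equation}\label{max}
\Big\|\sup_{0\le t\le1}\Big|\sum_j\lambda_j|e^{it\Delta}f_j|^2\Big|\Big\|_{L^\beta_x(B_1^d)}\lesssim\|\lambda\|_{\ell^\beta}
\end{equation}
for orthonormal systems $(f_j)\subset H^s(\R^d)$. We denote by $s_c(d,\beta)$ the infimum of those $s$ for which \eqref{max} holds. Throughout, $p=\beta'$ is the conjugate exponent.

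For $\beta\ge2$ one has $s_c(d,\beta)=\frac d{2p}$; see \cite{BKS,JKS}. To describe what is known for $\beta<2$, set
\[
\fm(d,p)=\min_{l\in\{0,\dots,d\}}\Big(l+\frac p{l+1}\Big),\qquad
\sigma(d,\beta)=\frac12+\frac{d-\fm(d,p)}{2p}.
\]

\begin{thm}[{\cite{BKS}, \cite[Theorems 1.3 and 1.4]{JKS}}]\label{thm:known}
Let $1<\beta\le2$. Then
\[
\sigma(d,\beta)\le s_c(d,\beta)\le\frac12+\frac1{2p}\Big(d-\frac{p+2d}{d+1}\Big).
\]
\end{thm}

The lower bound, found by Jeong--Ko--Shiraki \cite{JKS}, holds for every $\beta$. It comes from placing Bourgain's example in $l$ variables and many particles in the others. The upper bound comes from interpolation between $\beta=1$ and $\beta=2$. If $p\le(d+1)^2$, then
\begin{equation}\label{sqrt}
2\sqrt p-1\le\fm(d,p)\le2\sqrt p,\qquad \frac{p+2d}{d+1}\le\sqrt p+2.
\end{equation}
Thus the two bounds disagree in the term of order $p^{-1/2}$. This is exactly the term produced by the intermediate values of $l$.

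\subsection{The critical regularity}
Our main result shows that the lower bound gives this term correctly.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $d\ge1$ and $1<\beta\le2$,
\begin{equation}\label{main}
s_c(d,\beta)\le\sigma(d,\beta)+\frac{C\min\{p^{1/6},d^{1/3}\}}p.
\end{equation}
In particular, uniformly for $2\le p\le(d+1)^2$,
\[
s_c(d,\beta)=\frac12+\frac d{2p}-\frac1{\sqrt p}+O(p^{-5/6}).
\]
\end{thm}

The difference is easy to see at $s=\frac12$. Let $\beta_*(d)$ be the supremum of those $\beta$ for which \eqref{max} holds with $s=\frac12$. Theorem \ref{thm:known} places $d^2(\beta_*(d)-1)$ between $1+o(1)$ and $4+o(1)$.

\begin{cor}\label{cor:half}
As $d\to\infty$, we have $\beta_*(d)=1+4d^{-2}\big(1+O(d^{-2/3})\big)$.
\end{cor}

We do not prove the exact identity $s_c=\sigma$. Theorem \ref{thm:main} improves on Theorem \ref{thm:known} only when $d$ and $p$ are large enough, and it gives nothing new in the plane.

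\subsection{A broad estimate for orthonormal systems}
For a single function, the sharp result of \cite{DZ} combines decoupling \cite{BD} with the multilinear restriction theorem of Bennett--Carbery--Tao \cite{BCT}, through the broad--narrow method of Bourgain--Guth \cite{BG}. Applied to each $f_j$ separately, these tools give only $\beta=1$. What is missing is a broad estimate that gains from orthogonality.

Let $n=d+1$, $\theta_0=[-\frac12,\frac12)^d$, $\eta(z)=(1+|z|)^{-2n}$, and
\[
Ef(z)=\int_{\theta_0}e^{i(x\cdot\xi-t|\xi|^2)}f(\xi)\,d\xi,\qquad z=(x,t)\in\R^n.
\]
We partition $\theta_0$ into cubes $\tau$ of side $1/K$. For $\lambda_j\ge0$, we set
\[
\rho=\sum_j\lambda_j|Ef_j|^2,\qquad\rho_\tau=\sum_j\lambda_j|E(1_\tau f_j)|^2.
\]

\begin{thm}\label{thm:broad}
Let $2\le k\le d+1$ be an integer and $\varepsilon>0$. Let $R$ be large, and let $K\le\exp((\log R)^{1/100})$ be a power of $2$. Then
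\[
\Big\|\Big(\rho-(\log R)^3K^{k-2}\sum_\tau\rho_\tau*\eta\Big)_+\Big\|_{L^{k'}(B_R^n)}\le C_\varepsilon R^\varepsilon\|\lambda\|_{\ell^{k'}}
\]
holds for all orthonormal systems $(f_j)\subset L^2(\theta_0)$ and all nonnegative $\lambda\in\ell^{k'}$.
\end{thm}

Apart from the logarithm, the subtracted term is the Cauchy--Schwarz bound for the cubes near a $(k-2)$-dimensional plane. For one function, this is the usual consequence of \cite{BCT,BG}.

The space $\ell^{k'}$ is optimal when $K\ge(\log R)^4$. Indeed, take $\lambda_j=1$ and $f_j=e^{-ix_j\cdot\xi}$, where $x_j\in2\pi\lceil R^{1/2}\rceil\Z^d\cap B_{R/2}^d$. Near each point $(x_j,0)$ we have $\rho\gtrsim1$ and $\sum_\tau\rho_\tau*\eta\lesssim K^{-d}$. So the left-hand side is at least a constant times $\|\lambda\|_{\ell^{k'}}$.

The scalar proof selects $k$ transversal cubes at each point. This step is not available for a system. The vectors $(E(1_\tau f_j)(z))_j$ may interfere strongly in their sum while any $k$ of them are almost orthogonal. Moreover, different components may be narrow along different planes, with no basis that separates them.

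Instead, we regard the position $z$ as a random variable and the span of the $f_j$ as quantum side information. Proposition \ref{prop:entropy} gives a lower bound for the conditional entropy of the position on any range of scales. Theorems \ref{thm:main} and \ref{thm:broad} both follow from it.

The argument draws on several earlier ideas.
\begin{itemize}
\item Applying the Loomis--Whitney inequality scale by scale is the method of Guth \cite{Guth}. For quantum versions of that inequality, see Berta--Sutter--Walter \cite{BSW}.
\item We obtain several directions from a single state by iterating a recovery map \cite{FR,JRSWW}. Such an iteration was used by Li--Winter \cite{LW} in the study of entanglement.
\item The three-lines argument in Lemma \ref{lem:line} is in the spirit of Wilde \cite{Wilde}.
\item The narrow steps follow Du--Zhang \cite{DZ}, with the weighted form of refined decoupling due to Carbery--Iliopoulou--Wang \cite{CIW}.
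\end{itemize}

\subsection{Quadratic potentials and pointwise convergence}
By the equivalence principle \cite[Theorem 1.6]{JKS} with $(q,r)=(2\beta,\infty)$, Theorem \ref{thm:main} extends to the other propagators of \cite{JKS}. Pointwise convergence then follows by the usual density argument \cite{BLN,BKS}.

\begin{cor}
Let $\mathcal A$ be $-\Delta$, a Schr\"odinger operator $\mathcal H_\omega$ with quadratic potential as in \cite{JKS}, or the special Hermite operator, acting in real dimension $d$. Let $1<\beta\le2$, and let $s$ exceed the right-hand side of \eqref{main}. Then \eqref{max} holds for $e^{-it\mathcal A}$ on a short time interval. Moreover, if $\gamma_0$ is self-adjoint and $\langle D\rangle^s\gamma_0\langle D\rangle^s$ belongs to the Schatten class $\mathcal C^\beta$, then the density of $e^{-it\mathcal A}\gamma_0e^{it\mathcal A}$ converges almost everywhere to that of $\gamma_0$ as $t\to0+$.
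\end{cor}

\subsection*{Organization of the paper}
In Section \ref{sec:max}, we deduce Theorem \ref{thm:main} from a weighted estimate, Proposition \ref{prop:weighted}. In Section \ref{sec:broad}, we state the entropy estimate and derive Theorem \ref{thm:broad}. Proposition \ref{prop:weighted} is proved in Section \ref{sec:weighted}, and the entropy estimate in Section \ref{sec:entropy}. Appendix \ref{sec:dec} verifies the form of decoupling that we use.

\subsection*{Notation}
The parameter $R$ is large, and we set
\[
\Lambda=\log R,\qquad M=2^{m^2},\quad\text{where $m\sim\Lambda^{1/100}$ is an integer}.
\]
The number $K\le2^m$ is a power of $2$. Implicit constants may depend on $d$, except in the choice of exponents in Section \ref{subsec:choice}. We write $A\lessapprox B$ if $A\le R^{o(1)}B$. Note that $M\lessapprox1$. A quantity is \emph{negligible} if it is $O(R^{-A})$ for every $A$.

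A \emph{bump} is a function whose Fourier transform is compactly supported and of Gevrey class $2$. Bumps decay like $e^{-c|z|^{1/2}}$. For a cube $B$ with center $z_B$ and side $r$, we put $\omega_B(z)=\exp(-(|z-z_B|/r)^{1/4})$. For linear maps, $\|\cdot\|$ denotes the Hilbert--Schmidt norm. Powers of positive operators are taken on their ranges.

\section{Maximal estimates: Proof of Theorem \ref{thm:main}}\label{sec:max}

\subsection{A weighted estimate}
Let $q\ge1$. We say that a weight $V$ on $\R^n$ is \emph{$(q,v)$-admissible} if
\[
0\le V\le v,\qquad V(z)\le(1+|z-z'|)^{2n}V(z'),\qquad\int_BV^q\le v^qr^d
\]
for all $z,z'$ and all balls $B$ of radius $r\ge1$. Such a weight remains admissible when $q$ is increased.

Let $K=2^m$ and $R=K^{2I}$ with $I$ an integer. Fix a bump $\psi$ on $\R$ such that $\widehat\psi$ is supported in $[-1,1]$ and $|\psi|\ge1$ on $[0,1]$. We write $E_Rf=\psi(t/R)Ef$.

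\begin{prop}\label{prop:weighted}
Let $3\le k_1\le\dots\le k_S\le d+1$ be integers, and put $k_0=0$ and $k_{S+1}=d+2$. Suppose that $p\ge b:=3+\sum_{j=1}^S(k_j+2)$, and set
\[
\fn=\min_{0\le j\le S}\Big(k_j+\frac{p-b}{k_{j+1}}\Big).
\]
Let $V$ be $(1,1)$-admissible with $\int V\le R^n$. If $f_1,\dots,f_N\in L^2(\theta_0)$ are orthonormal and $\int V\sum_j|E_Rf_j|^2\ge N\mu$ with $\mu\ge1$, then
\[
N\mu^p\lessapprox R^{p-\fn}\int V.
\]
\end{prop}

Let $\Omega\subset B_R^d$ and $t:\Omega\to[0,R]$ be measurable. Let $\mathsf A_\Omega$ be the operator with quadratic form $\int_\Omega|Ef(x,t(x))|^2dx$. This form is at most $C\int V|E_Rf|^2$, where
\[
V(z)=c\int_\Omega\eta\big(z-(x,t(x))\big)\,dx.
\]
For small $c$, this weight is $(1,1)$-admissible and $\int V\sim|\Omega|$. Proposition \ref{prop:weighted} counts the eigenvalues of $\mathsf A_\Omega$ above a constant. The smaller ones are controlled by $\tr\mathsf A_\Omega=|\Omega|$, since $\fn\le p$. Hence
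\begin{equation}\label{schatten}
\tr\mathsf A_\Omega^p\lessapprox R^{p-\fn}|\Omega|.
\end{equation}

We claim that, for $p\ge2$ and any exponent $\fn$, the bound \eqref{schatten} implies
\begin{equation}\label{sc}
s_c(d,\beta)\le\frac12+\frac{d-\fn}{2p}.
\end{equation}
Let $\lambda_j\ge0$. H\"older's inequality in Schatten classes gives
\[
\int_\Omega\rho(x,t(x))\,dx\lessapprox R^{1-\fn/p}|\Omega|^{1/p}\|\lambda\|_{\ell^\beta}.
\]
We apply this to level sets and use Bessel's inequality $\rho\le\|\lambda\|_{\ell^\infty}$. It follows that
\[
\big\|\sup_{0\le t\le R}\rho\big\|_{L^\beta(B_R^d)}\lessapprox R^{1-\fn/p}\|\lambda\|_{\ell^\beta}.
\]
Every large scale is within a factor $K^2$ of one of the form $K^{2I}$. After rescaling, we obtain \eqref{max} for $L^2$-orthonormal data of frequency $2^k$, on time intervals of length $\sim2^{-k}$, with constant $2^{k((d+p-\fn)/p+o(1))}$. For $1\le\beta\le2$, such a bound extends to the interval $[0,1]$ with the same power of $2^k$, by \cite[Proposition 3.3]{JKS}. Summing over $k$ as in \cite[Section 3.1]{JKS} proves \eqref{sc}.

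\subsection{Choice of the exponents}\label{subsec:choice}
The two bounds in Theorem \ref{thm:known} differ by at most $\min\{\frac12,\frac d{2p}\}$. We may therefore assume that $d$ and $p$ both exceed a large absolute constant.

Suppose first that $r:=\sqrt p\le d+1$, and put $\nu=\lceil r^{1/3}\rceil$. Take the numbers $r(1\pm1/i)$ for $1\le i\le\nu$. Add $O(\nu)$ points that divide $[r(1-1/\nu),r(1+1/\nu)]$ into intervals of length at most $r^{1/3}$. List all of them as $0=x_0<\dots<x_S=2r$, so that $S=O(r^{1/3})$. Then
\[
x_j+\frac p{x_{j+1}}\ge2r-r^{1/3},\qquad0\le j<S.
\]
Indeed, the left-hand side equals $2r$ outside the middle interval. Inside it, we use $x+p/x\ge2r$.

Set $k_j=\min\{\lfloor x_j\rfloor,d+1\}$ for $j\le S$. If $k_j=d+1$, then $k_j+p/k_{j+1}\ge d+1+\frac p{d+2}\ge2r-1$. If $k_S<d+1$, then $k_S\ge2r-1$. Thus $k_j+p/k_{j+1}\ge2r-r^{1/3}-1$ for all $0\le j\le S$. Since $b=O(r^{4/3})$ and $k_1\ge r/3$, we get
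\[
\fn\ge2r-Cr^{1/3}\ge\fm(d,p)-Cp^{1/6}
\]
with an absolute constant $C$. Now \eqref{sc} gives \eqref{main}.

Next suppose that $p>p_0:=(d+1)^2$. The theorem of Du--Zhang \cite{DZ} gives $\|\mathsf A_\Omega\|_{\rm op}\lessapprox R^{d/(d+1)}$. Also, $\fm(d,p)=d+\frac p{d+1}$ for $p\ge p_0$. Combining the operator norm bound with the case $p_0$, we obtain \eqref{schatten} with $\fn=\fm(d,p)-Cd^{1/3}$. This proves \eqref{main}. The asymptotic formula follows from \eqref{sqrt}. \qed

\begin{proof}[Proof of Corollary \ref{cor:half}]
If $p<d^2/4$, then $\fm(d,p)<d$ and so $\sigma(d,\beta)>\frac12$. If $\sqrt p=d/2+C'd^{1/3}$ with $C'$ a large constant, then \eqref{main} and \eqref{sqrt} give $s_c(d,\beta)<\frac12$. It remains to note that $\beta=1+1/(p-1)$.
\end{proof}

\section{Broad estimates: Proof of Theorem \ref{thm:broad}}\label{sec:broad}

\subsection{Conditional entropy}
Let $\Q$ be a finite-dimensional Hilbert space. A random variable $X$ with side information $\Q$ is a finite family $(\sigma_x)$ of positive semidefinite operators on $\Q$ with total trace $1$. If $X'$ is a function of $X$, let $\sigma_{x'}$ be the sum of the $\sigma_x$ over a fiber. Then
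\[
H(X|X'\Q)=-\sum_x\tr\sigma_x\log\sigma_x+\sum_{x'}\tr\sigma_{x'}\log\sigma_{x'}.
\]
More generally, $H(X|Y)=H(XY)-H(Y)$ is the conditional von Neumann entropy, and $I(X;X'|Y)=H(X|Y)-H(X|X'Y)$. Here $X$ and $X'$ are always classical, while $Y$ may have a quantum part.

We use the chain rule and the following standard facts.
\begin{itemize}
\item $H(X|Y)$ lies between $0$ and the logarithm of the number of values of $X$.
\item $H(X|Y)$ is concave in the state. It does not decrease when a channel is applied to $Y$, in particular when part of $Y$ is discarded. These are forms of strong subadditivity \cite{LR}.
\item If $X$ has at most $M^C$ values, then a change of the state by $\varepsilon$ in trace norm changes $H(X|Y)$ by $O(\varepsilon^{1/2}\log M)$, whatever the dimension of $Y$ \cite{Winter}.
\end{itemize}
If $X$ has $|X|$ values and each $\sigma_x$ has rank at most one, then
\begin{equation}\label{pure}
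H(X|\Q)=H(X)-H(\Q)\le\log|X|+\log\Big\|\sum_x\sigma_x\Big\|_{\rm op}.
\end{equation}

\subsection{The entropy estimate}
Let $P\subset\R^n$ be a cube of side $M^{J+1}\le R^2$. For $0\le j\le J$, let $\D_j$ be its partition into cubes of side $M^{j+1}$. We partition $\theta_0$ into cubes $\tau$ of side $1/K$, and further into cubes $\vt$ of side $1/M$ with centers $\xi_\vt$.

A \emph{$k$-strip} $\pi$ is the set of all $\tau$ within distance $1/K$ of some affine subspace of dimension $k-2$. Given $B'\in\D_{j+1}$, we label the cubes of $\D_j$ inside it by $(X',X_n)\in\{0,\dots,M-1\}^{d}\times\{0,\dots,M-1\}$. A \emph{$\vt$-line} in $B'$ is a level set of
\[
\ell_\vt(X',X_n)=\lfloor X'-2X_n\xi_\vt\rfloor\in\Z^d.
\]
It contains at most $M$ cubes.

For each $B\in\D_0$, suppose we are given finite-dimensional Hilbert spaces $\mathcal H_B$, $\mathcal H_{\tau,B}$ and linear maps
\[
U_{\tau,B}:\mathcal H_{\tau,B}\to\mathcal H_B,\qquad y_{\vt,B}:\Q\to\mathcal H_{\tau,B}\quad(\vt\subset\tau).
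\]
For a larger cube $B$, the same symbols denote direct sums over the cubes of $\D_0$ in $B$. We omit $B$ when $B=P$. Set
\[
y_\tau=\sum_{\vt\subset\tau}y_\vt,\qquad w=\sum_\tau U_\tau y_\tau,
\]
and assume $w\ne0$. The operators $w_B^*w_B/\|w\|^2$ define a random cube $X_j\in\D_j$ with side information $\Q$.

\begin{prop}\label{prop:entropy}
Let $2\le k\le d+1$ and $0\le D\lesssim\Lambda$. Assume the following.
\begin{enumerate}[\rm(H1)]
\item $\sum_{\tau\in\pi}U_\tau U_\tau^*\le1$ for every $k$-strip $\pi$.
\item There are operators $G_{\vt,B}\ge0$ on $\Q$, for $B\in\bigcup_j\D_j$, such that $y_{\vt,B}^*y_{\vt,B}\le G_{\vt,B}$ when $B\in\D_0$. For each $\vt$ and $B'\in\D_{j+1}$, there are operators $G_\ell$, indexed by the $\vt$-lines in $B'$, such that
\[
G_{\vt,B}\le G_\ell\quad(B\in\ell),\qquad M\sum_\ell G_\ell\le C^mG_{\vt,B'}.
\]
\item We have
\[
\sum_\tau\|y_\tau\|^2\le\Lambda^{-2}\|w\|^2,\quad\sum_\vt\|y_\vt\|^2\le M^C\|w\|^2,\quad\sum_\vt\tr G_{\vt,P}\le e^D\|w\|^2.
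\]
\end{enumerate}
Then, for every $\mathcal J\subset\{0,\dots,J-1\}$,
\[
\sum_{j\in\mathcal J}H(X_j|X_{j+1}\Q)\ge k\big(|\mathcal J|\log M-D\big)-O(\Lambda^{99/100}).
\]
\end{prop}

Condition (H1) bounds the interference within a strip, and the first inequality of (H3) says that the total interference is larger. Condition (H2) says that energy travels along lines. To verify it, we use two familiar properties of waves.

\begin{lem}\label{lem:local}
\begin{enumerate}[$(i)$]
\item Let $B$ be a cube of side $r$. Suppose the Fourier supports of the $g_i$ project into boundedly overlapping cubes in $\xi$, of a common side at least $1/r$. Then $\int\omega_B|\sum_ig_i|^2\lesssim\sum_i\int\omega_B|g_i|^2$.
\item Let $B'\in\D_{j+1}$ have side $Mr$. There are weights $\omega_\ell$, indexed by the $\vt$-lines in $B'$, such that $M\sum_\ell\omega_\ell\lesssim\omega_{B'}$ and
\[
\int\omega_B|g|^2\le\int\omega_\ell|g|^2,\qquad B\in\ell,
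\]
whenever $\widehat g$ is supported where $|\xi-\xi_\vt|\lesssim M^{-1}$ and $|\xi_n+|\xi|^2|\lesssim(Mr)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(i)$ is the usual local orthogonality. For $(ii)$, let $e=(2\xi_\vt,1)$. Let $\Phi$ be the function $\exp(-|z|^{1/3})$, rescaled to the tube of width $r$ and length $Mr$ in the direction $e$, and normalized in $L^1$. Write $g=\sum_ig_i$ using a Gevrey partition of unity in $\xi$ at scale $1/r$.

Since $r\ge M$, each $\widehat{g_i}$ is supported in a box dual to this tube. Hence $|g_i|^2\lesssim|g_i|^2*\Phi$. Bessel's inequality on spatial cubes of side $r$ gives $\sum_i|g_i|^2*\Phi\lesssim|g|^2*\Phi$. Together with $(i)$, this yields
\[
\int\omega_B|g|^2\lesssim\int(\omega_B*\Phi)|g|^2.
\]
The functions $\omega_{B+ire}*\Phi$, for $B\in\ell$ and $0\le i\le M$, are all comparable. Fix one $B\in\ell$, and let $\omega_\ell$ be a large multiple of their average over $1\le i\le M$. As $\ell$ and $i$ vary, these translated cubes lie in $CB'$ and have bounded overlap. Therefore $M\sum_\ell\omega_\ell\lesssim\omega_{B'}*\Phi\lesssim\omega_{B'}$.
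\end{proof}

Suppose that $g(z)$ is a linear functional on $\Q$ for each $z$. We then write $|g|^2=\tr g^*g$. By testing on vectors of $\Q$, we see that Lemma \ref{lem:local} also holds as an operator inequality, with $g^*g$ in place of $|g|^2$.

\subsection{Proof of Theorem \ref{thm:broad}}
Let $X\subset B_R^n$ be a subset of a translate of $\Z^n$. Let $\mathsf A$ and $\mathsf N$ be the operators with quadratic forms
\[
\sum_{z\in X}|Ef(z)|^2\quad\text{and}\quad\Lambda^3K^{k-2}\sum_{z\in X}\sum_\tau|E(1_\tau f)|^2*\eta(z).
\]
Fix $\mu\ge1$. Let $\Q$ be the spectral subspace of $\mathsf A-\mathsf N$ for $[\mu,\infty)$, and let $N=\dim\Q$. We claim that
\begin{equation}\label{count}
N\mu^k\lessapprox|X|.
\end{equation}

Assume $N\ge1$, and give $\Q$ the inner product defined by $\mathsf A$. Then $w:f\mapsto Ef|_X$ is an isometry, so $\|w\|^2=N$. An orthonormal basis $(g_i)$ of $\Q$ satisfies
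\[
\sum_i\|g_i\|_2^2\le N/\mu,\qquad\sum_i\langle\mathsf Ng_i,g_i\rangle\le N.
\]
Let $c\sim K^{k-2}$ bound the number of cubes in a $k$-strip. Let $(\varphi_\vt)_{\vt\subset\tau}$ be a smooth partition of unity on $\tau$, subordinate to the cubes $2\vt$. Choose $P\supset B_R^n$ of side $O(MR)$. Take $\mathcal H_B=\mathcal H_{\tau,B}=\ell^2(X\cap B)$ and
\[
U_\tau=c^{-1/2},\qquad y_\vt f=c^{1/2}E(\varphi_\vt1_\tau f)|_X.
\]
Let $G_{\vt,B}$ be the operator with form $Cc\int\omega_B|E(\varphi_\vt1_\tau f)|^2$.

Then (H1) is immediate, and (H2) follows from Bernstein's inequality and Lemma \ref{lem:local}. Bernstein's inequality also gives
\[
|E(1_\tau f)|^2\lesssim|E(1_\tau f)|^2*\eta,\qquad|E(\varphi_\vt1_\tau f)|^2\le M^C|E(1_\tau f)|^2*\eta.
\]
These imply the first two inequalities of (H3). By conservation of mass, the third holds with $D=\log(R/\mu)+o(\Lambda)$. Proposition \ref{prop:entropy}, applied with all $j$, and \eqref{pure} now give
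\[
k\log\mu-o(\Lambda)\le H(X_0|\Q)\le\log(|X|/N).
\]
This is \eqref{count}.

Since $\tr\mathsf A=|X|$, we deduce that $\|(\mathsf A-\mathsf N)_+\|_{\mathcal C^k}\lessapprox|X|^{1/k}$. Hence
\[
\sum_{z\in X}\Big(\rho-\Lambda^3K^{k-2}\sum_\tau\rho_\tau*\eta\Big)(z)\lessapprox|X|^{1/k}\|\lambda\|_{\ell^{k'}}.
\]
Taking $X$ to be a level set gives a weak $\ell^{k'}$ bound on each lattice. There are $O(R^n)$ lattice points, so the strong bound follows with a logarithmic loss. Integrating over the translates of the lattice completes the proof. \qed

\section{Proof of Proposition \ref{prop:weighted}}\label{sec:weighted}

Write $\mu=R^{1-L}$ and let $\Q$ be the span of $f_1,\dots,f_N$. By Bessel's inequality, $N\lesssim R^n$.

We first regularize the system at all frequency scales. We then pass to smaller frequency cubes by decoupling, raising $k$ whenever the narrow bound fails. The decoupling steps give a lower bound for $L$, and the failures give an upper bound for $N$.

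\subsection{Regularization}
A \emph{cap of level $i$}, where $0\le i\le I$, is a cube $\theta$ of the partition of $\theta_0$ at scale $K^{-i}$. Put
\[
L_\theta(x,t)=\big(K^{-i}(x-2t\xi_\theta),K^{-2i}t\big),\qquad R_i=RK^{-2i}.
\]
To write a function in \emph{$\theta$-coordinates}, we remove the factor $e^{i(x\cdot\xi_\theta-t|\xi_\theta|^2)}$, use the variable $L_\theta z$, and multiply by $K^{i(d+2)/2}$. For weights, we only change the variable. This preserves $\int V|g|^2$ and identifies $\theta$ with $\theta_0$. We say that $g$ is \emph{$\theta$-localized} if, in these coordinates, $\widehat g$ is supported in $[-d-3,d+3]^n$.

Expanding in Fourier series on the caps of level $I$, we obtain a wave packet decomposition
\[
E_Rf=\sum_Tc_T(f)\varphi_T,\qquad\sum_Tc_T^*c_T\lesssim1\quad\text{on }\Q.
\]
Each packet $T$ has a cap of level $I$ and an initial position $x_T$ in a lattice of spacing $\sim R^{1/2}$. In the coordinates of its cap, $\varphi_T$ is a translate of $R^{1/2}$ times a fixed bump. It is negligible at distance more than $\Lambda^{10}$ from its center. We call this $\Lambda^{10}$-neighborhood the \emph{tube} of $T$.

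A \emph{box of level $i$} consists of all packets whose cap lies in a given cap of level $i$ and whose position $x_T$ lies in a given grid cube of side $RK^{-i}$. The boxes are nested. A box is \emph{near} a cube $B$ if one of its tubes meets $\Lambda^{10}B$.

\smallskip
\noindent\emph{Step 1: the coefficients.}
For $i=0,1,\dots,I$ in turn, we choose a dyadic number $\phi_i$. For each box $\square$ of level $i$, let $\Pi_\square$ be the spectral projection of $\sum_{T\in\square}c_T^*c_T$ for $[\phi_i,2\phi_i)$. We then replace $c_T$ by $c_T\Pi_\square$ for all $T\in\square$.

Each replacement decreases $\sum_{T\in\square}c_T^*c_T$. So the final coefficients satisfy
\begin{equation}\label{box}
\sum_{T\in\square}c_T^*c_T\le2\phi_i\Pi_\square,\qquad\phi_{i'}\sum_{\square'\subset\square}\tr\Pi_{\square'}\le2\phi_i\tr\Pi_\square.
\end{equation}
Here $\square$ has level $i$, and $\square'$ runs over the boxes of a level $i'\ge i$. Moreover, $\phi_0\lesssim1$ and $\phi_i\sum_\square\tr\Pi_\square\lesssim N$.

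\smallskip
\noindent\emph{Step 2: the amplitudes.}
For $i=I,I-1,\dots,0$ in turn, we choose a dyadic number $\delta_i$ and define functions $v_\theta$, $u_\theta$ with values in the functionals on $\Q$. At level $I$, let $v_\theta=\sum c_T\varphi_T$, summed over the packets with cap $\theta$. At lower levels, let $v_\theta=\sum_{\theta'}u_{\theta'}$, summed over the caps $\theta'\subset\theta$ of the next level.

In $\theta$-coordinates, we \emph{select} those unit lattice cubes on whose $\Lambda^{10}$-neighborhood the supremum of $|v_\theta|^2$ lies in $[\delta_i,2\delta_i)$. Fix a partition of unity by the $\Z^n$-translates of a nonnegative bump with Fourier support in the unit ball. Let $\chi_\theta$ be the sum of the terms that belong to the selected cubes, and set
\[
u_\theta=\chi_\theta v_\theta.
\]
By induction, $u_\theta$ is $\theta$-localized.

\smallskip
In both steps, values below $R^{-A}$ can be discarded for a large $A=A(d)$, because they contribute a pointwise small function. So there are $O(\Lambda)$ choices at each stage. Since $I\lesssim\Lambda^{99/100}$, we have $(C\Lambda)^{CI}\lessapprox1$. By the triangle inequality, we can make the choices so that
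\begin{equation}\label{start}
\int V|u_{\theta_0}|^2\gtrapprox N\mu.
\end{equation}

In $\theta$-coordinates, $|u_\theta|^2\lesssim\delta_i$. Also, $u_\theta$ is negligible at distance more than $\Lambda^{10}$ from the selected cubes. We put
\[
h_i=\log_R(R\phi_i/\delta_i).
\]
By \eqref{box}, $|c_T|^2\le2\phi_I$, and so $\delta_I\lesssim R\phi_I$. By \eqref{start}, $N\mu\lessapprox\delta_0\int V$. Hence
\begin{equation}\label{ends}
h_I\ge-o(1),\qquad N\lessapprox R^{L-h_0}\int V.
\end{equation}

We also record an energy bound. Let $\theta$ have level $i$, and let $P$ be a cube of side at least $R_i^{1/2}$ in $\theta$-coordinates. Using Lemma \ref{lem:local}$(i)$ at each level, $0\le\chi_{\theta'}\le1$, and \eqref{box}, we find that
\begin{equation}\label{energy}
\int\omega_Pv_\theta^*v_\theta\lessapprox\sum_{\theta'\subset\theta\text{ of level }I}\int\omega_Pv_{\theta'}^*v_{\theta'}\lessapprox R\phi_i\sum_{\square\text{ near }P}\Pi_\square,
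\end{equation}
up to a negligible error. The last sum is over the boxes of level $i$ with cap $\theta$. We denote by $\mathsf m(P)$ the trace of $\phi_i\sum_{\square\text{ near }P}\Pi_\square$.

\subsection{The narrow steps}
For a cap $\tau$ of level $1$ and $q=k/2$, define
\[
V_\tau=(V^q*\eta_\tau)^{1/q},\qquad\eta_\tau=K^{-d-2}\,\eta\circ L_\tau.
\]
The following lemma is proved in Appendix \ref{sec:dec}.

\begin{lem}\label{lem:dec}
There is $\fD=K^{o(1)}$, $\fD\ge1$, with the following property. Let $3\le k\le d+2$, let $\pi$ be a $k$-strip, and let $V\ge0$ be bounded. If each $\widehat{g_\tau}$ is supported in $[-2d-6,2d+6]^n$ in $\tau$-coordinates, then
\[
\int V\Big|\sum_{\tau\in\pi}g_\tau\Big|^2\le\fD\sum_{\tau\in\pi}\int V_\tau|g_\tau|^2.
\]
\end{lem}

Suppose that $V$ is $(q,v)$-admissible. The preimage under $L_\tau$ of a ball of radius $r\ge1$ is covered by $O(K)$ balls of radius $Kr$. So its measure with respect to $K^{-d-2}V^q\,dz$ is $O(v^qK^{-1}r^d)$. It follows that
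\begin{equation}\label{update}
V_\tau\text{ is }(q,CvK^{-2/k})\text{-admissible in $\tau$-coordinates,}\qquad V_\tau\ge K^{-C}V.
\end{equation}
We call the passage from $V$ to $(V_\tau)_\tau$ a \emph{$k$-update}. It can be performed inside any cap $\theta$, in $\theta$-coordinates.

Given weights $(V_\theta)$ at a level $i\le I-m$, put $\E=\sum_\theta\int V_\theta|u_\theta|^2$. Let $\E'$ and $\E''$ be the corresponding quantities at levels $i+1$ and $i+m$, after one and after $m$ successive $k$-updates. We say that the weights are \emph{$k$-narrow} if
\[
\E\le\Lambda^3\fD\,\E'\quad\text{or}\quad\E\le\E''.
\]
By Lemma \ref{lem:dec}, they are always $(d+2)$-narrow.

We now run the following procedure, starting from the weight $V$ with $i=0$ and $j=0$.
\begin{itemize}
\item If $i>I-m$, we stop.
\item If the weights are $k_{j+1}$-narrow, we pass to the updated weights at level $i+1$ or $i+m$, according to which inequality holds.
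\item Otherwise, we set $i_{j+1}=i$ and increase $j$ by one.
\end{itemize}
Let $i_0=0$, and let $i_j=I$ for those $j\le S+1$ that are never reached. The numbers $\alpha_j=(i_{j+1}-i_j)/I$, for $0\le j\le S$, sum to $1$.

Since $(C\Lambda^3\fD)^I\lessapprox1$, throughout the procedure we have $\E\gtrapprox N\mu$, and the weights are admissible with $v\lessapprox1$. At the last level, \eqref{update} gives $v\lessapprox R^{-\sum_j\alpha_j/k_{j+1}}$, while $\sum_\theta\int|u_\theta|^2\lessapprox RN$. Therefore
\begin{equation}\label{loss}
L\ge\sum_{j=0}^S\frac{\alpha_j}{k_{j+1}}-o(1).
\end{equation}

\subsection{The broad steps}
The next lemma shows that one failure of narrowness gives a gain at all later levels.

\begin{lem}\label{lem:key}
Suppose that at a level $i\le I-m$ of the procedure, the weights are not $k$-narrow, where $3\le k\le d+1$. Then
\[
h_i\ge h_{i'}+k\,\frac{i'-i}I-(k+2)L-o(1),\qquad i\le i'\le I.
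\]
For $i=0$, the inequality holds with $k=0$ without this assumption.
\end{lem}

Assuming the lemma, we apply it to each pair $(i_j,i_{j+1})$ and use \eqref{ends}. This gives
\[
N\lessapprox R^{\,bL-\sum_j\alpha_jk_j}\int V.
\]
We multiply by $\mu^p=R^{p-pL}$ and use $p\ge b$ together with \eqref{loss}. The resulting exponent is at most
\[
p-\sum_{j=0}^S\alpha_j\Big(k_j+\frac{p-b}{k_{j+1}}\Big)+o(1)\le p-\fn+o(1).
\]
This proves Proposition \ref{prop:weighted}.

\begin{proof}[Proof of Lemma \ref{lem:key}]
\emph{Step 1: localization.}
For each cap $\theta$ of level $i$, we work in $\theta$-coordinates. We tile $\R^n$ by cubes $P$ whose side is the largest power of $M$ not exceeding $R_i$. As $R_i\ge M^2$, this side is at least $R_i^{1/2}$. Each box of level $i$ is near $R^{o(1)}$ such cubes, and conversely. So $\sum_{\theta,P}\mathsf m(P)\lessapprox N$.

The caps of levels $i+1$ and $i+m$ inside $\theta$ become the cubes $\tau$ and $\vt$ of Section \ref{sec:broad}. For $B\in\D_0$, let $\psi_B$ be a fixed bump rescaled to $B$, with $|\psi_B|\ge1$ on $B$. Then $|\psi_B|^2\lesssim\omega_B$ and $\sum_B|\psi_B|^2\lesssim1$.

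We have $\E>\Lambda^3\fD\E'$, $\E>\E''$ and $\E\gtrapprox NR^{1-L}$. The cubes with $\mathsf m(P)=0$ contribute negligibly to $\E$. We write the integral in $\E$ as an average of sums over translates of $\Z^n$, and add the three inequalities. By pigeonholing, there are $\theta$, a cube $P$ with $\mathsf m(P)>0$, and a subset $X\subset P$ of a lattice translate such that
\begin{equation}\label{local}
\begin{split}
\sum_{z\in X}V_\theta|u_\theta|^2(z)\gtrsim{}&\Lambda^3\fD\sum_{B\in\D_0,\,\tau}\int V_\tau|\psi_Bu_\tau|^2\\
&+\sum_{B\in\D_0,\,\vt}\int V_\vt|\psi_Bu_\vt|^2+R^{1-L-o(1)}\mathsf m(P).
\end{split}
\end{equation}
In the case $k=0$, we keep only the last term. Since $\mathsf m(P)\ge R^{-A}$, negligible errors are harmless from now on. In particular, we may assume that $X$ lies within distance $\Lambda^{10}$ of the selected cubes.

Define $w:\Q\to\ell^2(X)$ by $w=(V_\theta^{1/2}u_\theta(z))_{z\in X}$. Then $\|w\|^2$ is the left-hand side of \eqref{local}. We estimate the entropy of the associated random cubes $X_j$.

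\smallskip
\noindent\emph{Step 2: an upper bound.}
By the definition of the selected cubes, Bernstein's inequality and \eqref{energy},
\[
|X|\lessapprox\delta_i^{-1}\int\omega_P|v_\theta|^2\lessapprox\frac{R\,\mathsf m(P)}{\delta_i},\qquad\|w^*w\|_{\rm op}\lessapprox R\phi_i.
\]
Hence \eqref{pure} and \eqref{local} give
\begin{equation}\label{upper}
H(X_0|\Q)\le(h_i+L+o(1))\Lambda.
\end{equation}

\smallskip
\noindent\emph{Step 3: the middle scales.}
Let $\kappa=K^{i'-i}$, so that $\kappa\le R_i^{1/2}$. Choose $0\le j_1\le j_2\le J$ such that the cubes of $\D_{j_1}$ have side between $\kappa$ and $M\kappa$, and those of $\D_{j_2}$ have side within a factor $M$ of $R_i/\kappa$.

Let $B\in\D_{j_2}$ and let $\theta'\subset\theta$ have level $i'$. Denote by $\Pi_{\theta',B}$ the projection onto the sum of the ranges of the $\Pi_{\square'}$, where $\square'$ runs over the boxes of level $i'$ with cap $\theta'$ that are near $B$. The functional $u_{\theta'}(z)$ is a linear combination of the $c_T$, with coefficients at most $|\varphi_T(z)|$. In $\theta$-coordinates, $|u_{\theta'}|^2\lesssim\kappa^{-n-1}\delta_{i'}$. So \eqref{box} gives
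\[
u_{\theta'}^*u_{\theta'}\lesssim\kappa^{-n-1}\delta_{i'}\Pi_{\theta',B}\quad\text{on }\Lambda^{10}B,
\]
up to a negligible error. By Bernstein's inequality and Lemma \ref{lem:local}$(i)$, every $B_1\in\D_{j_1}$ with $B_1\subset B$ satisfies
\[
w_{B_1}^*w_{B_1}\le\Omega_B:=R^{o(1)}\kappa^{-1}\delta_{i'}\sum_{\theta'}\Pi_{\theta',B}+\text{(a negligible multiple of the identity)}.
\]

A box of level $i'$ is near at most $R^{o(1)}\kappa$ of the cubes $B$. If it is near one of them, then the box of level $i$ containing it is near $P$. Therefore the second inequality of \eqref{box} and \eqref{local} yield
\[
\sum_B\tr\Omega_B\lessapprox\frac{\delta_{i'}}{\phi_{i'}}\mathsf m(P)\lessapprox R^{L-h_{i'}}\|w\|^2.
\]
Put $\sigma_B=w_B^*w_B/\|w\|^2$ and $\Omega_B'=\Omega_B/\|w\|^2$. The logarithm is operator monotone and relative entropy is nonnegative. Thus
\begin{equation}\label{middle}
\begin{split}
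H(X_{j_1}|X_{j_2}\Q)&\ge\sum_{B\in\D_{j_2}}\tr\sigma_B(\log\sigma_B-\log\Omega_B')\\
&\ge-\log\sum_B\tr\Omega_B'\ge(h_{i'}-L-o(1))\Lambda.
\end{split}
\end{equation}
Together with \eqref{upper}, this proves the case $k=0$.

\smallskip
\noindent\emph{Step 4: the remaining scales.}
We verify the hypotheses of Proposition \ref{prop:entropy}. For $\vt\subset\tau$, let $\widetilde u_\vt$ be $u_\vt$ multiplied by the cutoffs of all caps $\theta'$ with $\vt\subsetneq\theta'\subset\tau$. Then $u_\tau=\sum_{\vt\subset\tau}\widetilde u_\vt$, and each $\widetilde u_\vt$ is $\tau$-localized. For $B\in\D_0$, set
\[
y_{\vt,B}=(C\fD V_\tau)^{1/2}\psi_B\widetilde u_\vt:\Q\to L^2(\R^n).
\]
Let $\mathcal H_{\tau,B}$ be the span of the ranges of these maps, and let $\mathcal H_B=\ell^2(X\cap B)$. Define
\[
U_{\tau,B}:(C\fD V_\tau)^{1/2}\psi_Bg\longmapsto\chi_\theta V_\theta^{1/2}g\big|_{X\cap B}.
\]
For $\tau$-localized functions $g_\tau$, Bernstein's inequality and Lemma \ref{lem:dec} give
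\[
\sum_{z\in X\cap B}V_\theta\Big|\sum_{\tau\in\pi}g_\tau\Big|^2(z)\le C\fD\sum_{\tau\in\pi}\int V_\tau|\psi_Bg_\tau|^2.
\]
So $U_{\tau,B}$ is well defined and (H1) holds. Clearly $w=\sum_\tau U_\tau y_\tau$.

For $B\in\D_j$, put
\[
G_{\vt,B}=c\sum_{\theta'\subset\vt}\int\omega_Bu_{\theta'}^*u_{\theta'},
\]
where $\theta'$ runs over the caps of level $\min\{i+(j+1)m,I\}$. With a suitable $c=R^{o(1)}$, we have $y_{\vt,B}^*y_{\vt,B}\le G_{\vt,B}$ for $B\in\D_0$.

Let $j<J$ and $r=M^{j+1}$. The Fourier support of each $u_{\theta'}$ is within $O(\max\{r^{-2},R_i^{-1}\})$ of the paraboloid. This distance is $O((Mr)^{-1})$. So Lemma \ref{lem:local}$(ii)$ applies, and we take $G_\ell=c\sum_{\theta'}\int\omega_\ell u_{\theta'}^*u_{\theta'}$. At most $m$ applications of Lemma \ref{lem:local}$(i)$ then give (H2).

The first inequality of (H3) follows from \eqref{local}. So does the second, because $V_\tau\le M^CV_\vt$ by \eqref{update}. The third follows from \eqref{energy} and \eqref{local}, with $D=(L+o(1))\Lambda$.

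Let $\mathcal J=\{j:j<j_1\text{ or }j_2\le j<J\}$. Then
\[
|\mathcal J|\log M\ge2\log\kappa-O(\log M)=\Big(\frac{i'-i}I-o(1)\Big)\Lambda.
\]
By the chain rule, Proposition \ref{prop:entropy} and \eqref{middle},
\[
H(X_0|\Q)\ge\Big(h_{i'}-L+k\,\frac{i'-i}I-kL-o(1)\Big)\Lambda.
\]
Comparing this with \eqref{upper} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:entropy}}\label{sec:entropy}

At each scale, we attach a random direction $\Theta$ to the random cube. It will avoid every strip. At most scales, it will also be almost independent of the position, given $\Q$ and the next larger cube. We first show that such a direction can be counted $k$ times.

\subsection{One scale and $k$ directions}

\begin{lem}\label{lem:LW}
Let $X$ take values in $\{0,\dots,M-1\}^n$. Let $\Theta$ take values among the cubes $\vt$ and one further symbol $*$, with $\ell_*(X',X_n)=X'$. Let $Y$ be finite-dimensional side information. Denote by $\sigma_\vt$ the operator on $Y$ associated with $\Theta=\vt$, and by $\sigma_Y$ the state of $Y$. Suppose that
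\[
I(X;\Theta|Y)\le\delta,\qquad\tr\sigma_*\le\varepsilon,\qquad\sum_{\vt\subset\tau\in\pi}\sigma_\vt\le\varepsilon\sigma_Y
\]
for every $k$-strip $\pi$. Then
\[
H(X|Y)\ge kH(X|\ell_\Theta(X)\,\Theta Y)-Cm-C(\delta^{1/4}+\varepsilon)\log M.
\]
\end{lem}

\begin{proof}
We use the universal recovery theorem \cite[Theorem 2.1 and Remark 2.2]{JRSWW}, applied to the partial trace over $\Theta$. It gives a channel $\mathcal R$ from $Y$ to $\Theta Y$ that maps the state of $XY$ to within $2\sqrt\delta$ of the state of $X\Theta Y$ in trace norm. The $\vt$-component of this channel is an average over $t\in\R$ of the maps
\[
Z\longmapsto\sigma_\vt^{\frac12-it}\sigma_Y^{-\frac12+it}Z\,\sigma_Y^{-\frac12-it}\sigma_\vt^{\frac12+it}.
\]
By the third hypothesis, for \emph{every} input state, the probability that the output direction lies in a given strip is at most $\varepsilon$.

Apply $\mathcal R$ successively $k$ times. Let $\Theta_1,\dots,\Theta_k$ be the directions produced, and let $Y_i$ be the side information after the $i$th application. Channels contract the trace norm. So the state of $X\Theta_iY_i$ is within $O(\sqrt\delta)$ of that of $X\Theta Y$.

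Any $k-1$ points lie in an affine subspace of dimension $k-2$. Hence, outside an event of probability $O(\varepsilon+\sqrt\delta)$, no $\Theta_i$ equals $*$, and each $\xi_{\Theta_i}$ is at distance at least $1/K$ from the affine span of its predecessors. In that case the vectors $e_i=(2\xi_{\Theta_i},1)$ satisfy $|e_1\wedge\dots\wedge e_k|\gtrsim K^{-k}$.

Condition on such a value of $\vec\Theta=(\Theta_1,\dots,\Theta_k)$. Complete the $e_i$ to a basis by an orthonormal basis of their orthogonal complement. Let $A_1,\dots,A_n$ be the integer parts of the coordinates of $X$ in this basis. Let $\widehat A_i$ be the list without $A_i$, and write $\ell_i=\ell_{\Theta_i}(X)$.

Given all the $A_i$, there are $O(1)$ possible values of $X$. Given $\ell_i$, there are $O(K^C)$ possible values of $\widehat A_i$. So the chain rule and strong subadditivity give, for the conditioned state,
\[
H(X|Y_k)\ge\sum_{i=1}^kH(A_i|\widehat A_iY_k)\ge\sum_{i=1}^kH(X|\ell_iY_k)-Cm.
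\]
Averaging over $\vec\Theta$, we obtain
\begin{equation}\label{LW}
H(X|\vec\Theta Y_k)\ge\sum_{i=1}^kH(X|\ell_i\vec\Theta Y_k)-Cm-C(\varepsilon+\sqrt\delta)\log M.
\end{equation}

Put $\Delta=C\delta^{1/4}\log M$. By continuity, the left-hand side of \eqref{LW} is at most $H(X|Y_k)\le H(X|Y)+\Delta$. For the right-hand side, monotonicity under channels gives
\[
H(X|\ell_i\vec\Theta Y_k)\ge H(X|\ell_i\Theta_{\le i}Y_i)=H(X|\ell_i\Theta_iY_i)-I(X;\Theta_{<i}|\ell_i\Theta_iY_i).
\]
The first term on the right is at least $H(X|\ell_\Theta(X)\,\Theta Y)-\Delta$. Since $\ell_i$ is a function of $X$ and $\Theta_i$, the mutual information is at most
\[
H(X|\Theta_iY_i)-H(X|\Theta_{\le i}Y_i)\le H(X|\Theta Y)+\Delta-H(X|Y)\le\Delta.
\]
Inserting these bounds in \eqref{LW} proves the lemma.
\end{proof}

\subsection{One scale and one direction}
We normalize $\|w\|=1$. Multiplying $G_{\vt,B}$ by $C^{mj}$ for $B\in\D_j$, we may replace $C^m$ by $1$ in (H2). This changes $D$ by $O(Jm)=O(\Lambda^{99/100})$. Then $\sum_{B\subset B'}G_{\vt,B}\le G_{\vt,B'}$, and so $y_{\vt,B}^*y_{\vt,B}\le G_{\vt,B}$ for all cubes.

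Define operators on $\mathcal H_\tau$ by
\[
\Gamma_{\vt,j}=\bigoplus_{B\in\D_j}y_{\vt,B}G_{\vt,B}^{-1}y_{\vt,B}^*.
\]
The quadratic form of the $B$-block at a vector $g$ is $\sup_{f\in\Q}|\langle y_{\vt,B}f,g\rangle|^2/\langle G_{\vt,B}f,f\rangle$. Hence the Cauchy--Schwarz inequality gives
\[
0\le\Gamma_{\vt,j+1}\le\Gamma_{\vt,j}\le1.
\]
Set $a=\Lambda^{-97/100}$. By the L\"owner--Heinz inequality, $\Gamma_{\vt,j}^{-a/2}\Gamma_{\vt,j+1}^{a/2}$ is a contraction. It is block diagonal with respect to $\D_{j+1}$.

Let $(\sigma_B)$ be positive operators on $\Q$, indexed by the cubes of $\D_j$ in some $B'\in\D_{j+1}$. For a $\vt$-line $\ell$, put $\sigma_\ell=\sum_{B\in\ell}\sigma_B$. We define
\[
\df_\vt(\sigma)=\sum_\ell\sum_{B\in\ell}\tr\sigma_B\big(\log(M\sigma_B)-\log\sigma_\ell\big).
\]
This is the entropy deficit along the $\vt$-lines. It is homogeneous and convex in $\sigma$.

\begin{lem}\label{lem:line}
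Let $B'\in\D_{j+1}$ and let $z':\Q\to\mathcal H_{\tau,B'}$ be linear. Put $\widetilde z=\Gamma_{\vt,j}^{-a/2}\Gamma_{\vt,j+1}^{a/2}z'$ and $\sigma_B=\widetilde z_B^*\widetilde z_B$. Then
\[
\|z'\|^2-\|\widetilde z\|^2\ge a\df_\vt(\sigma).
\]
\end{lem}

\begin{proof}
We drop the index $\vt$ and assume $\|\widetilde z\|=1$. For $0\le\Re\zeta\le1$, put $g(\zeta)=\Gamma_j^{-\zeta/2}\Gamma_{j+1}^{\zeta/2}z'$ and
\[
F(\zeta)=M^{\zeta/2}\sum_\ell\sum_{B\in\ell}\tr\big(\widetilde z_B^*\,g_B(\zeta)\,\sigma_\ell^{-\zeta/2}\sigma_B^{\zeta/2}\big).
\]
If $\Re\zeta=0$, then $|F(\zeta)|\le\|z'\|$ by the Cauchy--Schwarz inequality.

Let $\Re\zeta=1$. By polar decomposition, $\Gamma_{j+1}^{\zeta/2}z'=y_{B'}A$ for an operator $A$ on $\Q$ with $\tr A^*G_{B'}A\le\|z'\|^2$. Since $y_B^*\Gamma_j^{-1}y_B\le G_B$, we have $g_B^*g_B\le A^*G_\ell A$ for $B\in\ell$. Therefore
\[
|F(\zeta)|^2\le M\sum_\ell\sum_{B\in\ell}\tr\big(A^*G_\ell A\,\sigma_\ell^{-\zeta/2}\sigma_B\,\sigma_\ell^{-\bar\zeta/2}\big)\le M\sum_\ell\tr A^*G_\ell A\le\|z'\|^2.
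\]

The three-lines theorem now gives $F(a)\le\|z'\|$. On the other hand, expanding in eigenvectors and applying Jensen's inequality, we get
\[
F(a)=M^{a/2}\sum_\ell\sum_{B\in\ell}\tr\big(\sigma_B^{1+a/2}\sigma_\ell^{-a/2}\big)\ge\exp\Big(\frac a2\df_\vt(\sigma)\Big).
\]
The lemma follows from $e^x\ge1+x$.
\end{proof}

\subsection{Construction of the random direction}
For $z=(z_\vt)$ with $z_\vt:\Q\to\mathcal H_\tau$, put
\[
\mathsf S_jz=\Big(\sum_{\vt\subset\tau}\Gamma_{\vt,j}^{a/2}z_\vt\Big)_\tau.
\]
Let $U$ be the row operator $(U_\tau)_\tau$. For $\nu>0$, we minimize
\[
\mathcal F_{j,\nu}(z)=\|w-U\mathsf S_jz\|^2+\Lambda\|\mathsf S_jz\|^2+\nu\|z\|^2.
\]
Let $\Phi_j(\nu)\in[0,1]$ be the minimum and $z^j(\nu)$ the minimizer. Omitting $j$ and $\nu$, set
\[
\mathsf P=\mathsf S(\Lambda\mathsf S^*\mathsf S+\nu)^{-1}\mathsf S^*,\quad\mathsf R=(1+U\mathsf PU^*)^{-1},\quad Z=(\Lambda\mathsf S^*\mathsf S+\nu)^{-1}\mathsf S^*U^*\mathsf R.
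\]
A direct computation gives
\[
z^j(\nu)=Zw,\qquad\Phi_j(\nu)=\tr w^*\mathsf Rw,\qquad\partial_\nu\mathsf R=Z^*Z=\sum_\vt Z_\vt^*Z_\vt.
\]
All these operators are block diagonal with respect to $\D_j$. Moreover, $\mathsf P=\bigoplus_\tau\mathsf P_\tau$ with $0\le\mathsf P_\tau\le\Lambda^{-1}$. So (H1) implies, for every $k$-strip $\pi$,
\begin{equation}\label{strip}
\nu\sum_{\vt\subset\tau\in\pi}Z_\vt^*Z_\vt\le\mathsf R\Big(\sum_{\tau\in\pi}U_\tau\mathsf P_\tau U_\tau^*\Big)\mathsf R\le\Lambda^{-1}.
\end{equation}

\smallskip
\noindent\emph{Comparison of consecutive scales.}
Let $\widetilde z^j_\vt=\Gamma_{\vt,j}^{-a/2}\Gamma_{\vt,j+1}^{a/2}z_\vt^{j+1}$. Then $\mathsf S_j\widetilde z^j=\mathsf S_{j+1}z^{j+1}$. Since $\mathcal F_{j,\nu}$ is quadratic, $\mathcal F_{j,\nu}(\widetilde z^j)\ge\Phi_j(\nu)+\nu\|\widetilde z^j-z^j\|^2$. Hence
\begin{equation}\label{increment}
\Phi_{j+1}(\nu)-\Phi_j(\nu)\ge\nu\big(\|z^{j+1}\|^2-\|\widetilde z^j\|^2\big)+\nu\|\widetilde z^j-z^j\|^2\ge0.
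\end{equation}

\smallskip
\noindent\emph{The range of $\nu$.}
Put $\nu_1=M^{2d+1}$. Since $\|U\mathsf PU^*\|_{\rm op}\le K^dM^d/\nu$, we have $\Phi_j(\nu_1)\ge1-M^{-1}$.

Next, we test $\mathcal F_{J,\nu}$ on $z_\vt=\Gamma_{\vt,J}^{-a/2}y_\vt$. We have $\|\Gamma_{\vt,J}^{-1/2}y_\vt\|^2\le\tr G_{\vt,P}$. So H\"older's inequality and (H3) give $\|z\|^2\le M^Ce^{aD}$. With $\nu_0=M^{-C-1}e^{-aD}$, it follows that
\[
\Phi_j(\nu_0)\le\Phi_J(\nu_0)\le\Lambda^{-1}+M^{-1}.
\]
We note that
\begin{equation}\label{range}
\mathcal L:=\log(\nu_1/\nu_0)=aD+O(\log M)\lesssim\Lambda^{3/100}.
\end{equation}

\smallskip
\noindent\emph{The direction at scale $j$.}
Define
\[
\mathsf E_\vt=\int_{\nu_0}^{\nu_1}Z_\vt^*Z_\vt\,d\nu,\qquad\mathsf E_*=1-\sum_\vt\mathsf E_\vt=1-\mathsf R(\nu_1)+\mathsf R(\nu_0)\ge0.
\]
For $B\in\D_j$, set $\sigma^j_{B,\vt}=w_B^*\mathsf E_\vt w_B$ and $\sigma^j_{B,*}=w_B^*\mathsf E_*w_B$. This is a state $\sigma^j$ of $X_j\Theta\Q$. Its marginal on $X_j\Q$ is the given state.

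The probability of $*$ is $1-\Phi_j(\nu_1)+\Phi_j(\nu_0)=O(\Lambda^{-1})$. By \eqref{strip}, the sum of the $\mathsf E_\vt$ over any strip is at most $\mathcal L/\Lambda$. Thus the last two hypotheses of Lemma \ref{lem:LW} hold with $Y=X_{j+1}\Q$ and $\varepsilon\lesssim\Lambda^{-97/100}$.

\subsection{Completion of the proof}
Put
\[
\varepsilon_j=\int_{\nu_0}^{\nu_1}\big(\Phi_{j+1}(\nu)-\Phi_j(\nu)\big)\frac{d\nu}\nu.
\]
Then $\sum_j\varepsilon_j\le\mathcal L$. Since $J\lesssim\Lambda^{98/100}$, H\"older's inequality gives
\begin{equation}\label{quarter}
\sum_j\varepsilon_j^{1/4}\lesssim\Lambda^{3/4}.
\end{equation}

Let $\widetilde\sigma^j_{B,\vt}=\int_{\nu_0}^{\nu_1}(\widetilde z^j_{\vt,B})^*\widetilde z^j_{\vt,B}\,d\nu$. The second term in \eqref{increment} gives
\begin{equation}\label{close}
\sum_{B,\vt}\|\widetilde\sigma^j_{B,\vt}-\sigma^j_{B,\vt}\|_{\mathcal C^1}\le2\varepsilon_j^{1/2}.
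\end{equation}
Recall that $\widetilde z^j$ is obtained from $z^{j+1}$ by a contraction that is block diagonal for $\D_{j+1}$. Hence $\sum_{B\subset B'}\widetilde\sigma^j_{B,\vt}\le\sigma^{j+1}_{B',\vt}$. By the first term in \eqref{increment}, the total trace of the difference is at most $\varepsilon_j$. Consequently, $\sigma^j$ and $\sigma^{j+1}$ induce states of $X_{j+1}\Theta\Q$ at distance $O(\varepsilon_j^{1/2})$.

We first bound the mutual information. Let $\delta_j=I(X_j;\Theta|X_{j+1}\Q)$ in the state $\sigma^j$. By continuity,
\[
\delta_j\le H(\Theta|X_{j+1}\Q)_{\sigma^{j+1}}-H(\Theta|X_j\Q)_{\sigma^j}+C\varepsilon_j^{1/4}\log M.
\]
The sum telescopes, and these entropies are $O(\log M)$. So \eqref{quarter} gives $\sum_j\delta_j\lesssim\Lambda^{77/100}$. By H\"older's inequality again,
\begin{equation}\label{markov}
\log M\sum_j\delta_j^{1/4}\lesssim\Lambda^{95/100}.
\end{equation}

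We next bound the deficits along lines. Let
\[
\mathsf d_j=\log M-H(X_j|\ell_\Theta\,\Theta X_{j+1}\Q)_{\sigma^j}\ge0.
\]
Lemma \ref{lem:line}, convexity and \eqref{increment} show that
\[
\sum_{B'\in\D_{j+1}}\sum_\vt\df_\vt\big((\widetilde\sigma^j_{B,\vt})_{B\subset B'}\big)\le\frac{\varepsilon_j}a.
\]
We complete $\widetilde\sigma^j$ to a state by adding a suitable multiple of a component for the symbol $*$. By \eqref{close}, this can be done within distance $O(\varepsilon_j^{1/2})$ of $\sigma^j$, and the added component has trace $O(\Lambda^{-1}+\varepsilon_j^{1/2})$. Continuity then gives
\[
\mathsf d_j\le\frac{\varepsilon_j}a+C\big(\varepsilon_j^{1/4}+\Lambda^{-1}\big)\log M.
\]
Summing and using \eqref{range} and \eqref{quarter}, we obtain
\begin{equation}\label{deficit}
\sum_j\mathsf d_j\le\frac{\mathcal L}a+O(\Lambda^{77/100})=D+O(\Lambda^{99/100}).
\end{equation}

Finally, Lemma \ref{lem:LW} gives
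\[
H(X_j|X_{j+1}\Q)\ge k(\log M-\mathsf d_j)-Cm-C\big(\delta_j^{1/4}+\Lambda^{-97/100}\big)\log M.
\]
We sum over $j\in\mathcal J$ and apply \eqref{markov} and \eqref{deficit}. This completes the proof of Proposition \ref{prop:entropy}. \qed

\begin{rmk}
The error in Theorem \ref{thm:main} has two sources. Each use of Lemma \ref{lem:key} costs $(k+2)L$, which is of order one in the critical case $k\sim L^{-1}\sim\sqrt p$. On the other hand, using fewer exponents $k_j$ widens the gaps between them. The choice in Section \ref{subsec:choice} balances the two. A proof that $s_c=\sigma$ would have to remove both losses.
\end{rmk}

\appendix

\section{Verification of Lemma \ref{lem:dec}}\label{sec:dec}

The lemma is a cylindrical version of the weighted estimate in \cite[Section 4]{CIW}. We include its derivation from refined decoupling.

Let $d'=k-2\ge1$ and $r=2q'=2(d'+2)/d'$. Write $g_\tau=\sum_Tg_T$, using the partition of unity of Section \ref{sec:weighted} in $\tau$-coordinates. Here $T$ runs over tubes of dimensions $K\times\dots\times K\times K^2$ with centers $z_T$. Put
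\[
a_T=\sup_z|g_\tau(z)|\big(1+|L_\tau(z-z_T)|\big)^{-10n},\qquad V_T=V_\tau(z_T).
\]
Then $|g_T|\lesssim a_T$, with rapid decay away from $T$. Bernstein's inequality gives
\begin{equation}\label{bernstein}
\sum_T|T|V_Ta_T^2\lesssim\sum_{\tau\in\pi}\int V_\tau|g_\tau|^2.
\end{equation}

Fix $\varepsilon>0$ and a cube $Q$ of side $K^2$. Let $\mathbb T$ be a family of these tubes. Let $Y\subset Q$ be a union of $K$-cubes, each meeting at most $\mathsf n$ of the tubes $K^\varepsilon T$ with $T\in\mathbb T$. The refined decoupling theorem \cite[Theorem 4.2]{GIOW} gives, up to rapidly decaying tails,
\begin{equation}\label{refined}
\Big\|\sum_{T\in\mathbb T}g_T\Big\|_{L^r(Y)}^r\lesssim_\varepsilon K^{C\varepsilon}\mathsf n^{r/2-1}\sum_{T\in\mathbb T}\|g_T\|_r^r.
\end{equation}
For $d'=d$, this is the cited theorem; its assumption that the norms are comparable is removed by pigeonholing. For $d'<d$, a rotation and a Galilean transformation make the affine subspace equal to $\R^{d'}\times\{0\}$. Fix the last $d-d'$ spatial variables. The Fourier supports of the restricted functions then lie within $O(K^{-2})$ of the $d'$-dimensional paraboloid, with $O(1)$ cubes $\tau$ over each cap. We apply the theorem on each slice and integrate to obtain \eqref{refined}.

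Since $\eta$ has polynomial decay,
\[
\int_QV\le K^C\big(1+K^{-2}\dist(T,Q)\big)^{2n}V_T.
\]
Thus the tails contribute to $\int_QV|\sum_Tg_T|^2$ at most a constant times
\[
\sum_T|T|V_Ta_T^2\big(1+K^{-2}\dist(T,Q)\big)^{-2n}.
\]
The same is true of the tubes for which $K^\varepsilon T$ meets $Q$ and $a_T$ is less than $K^{-A}$ times the largest such amplitude, if $A$ is large.

The remaining tubes split into $O(\log^2K)$ families $\mathbb T$ on which $a_T\sim\alpha$ and $V_T\sim W$. For each family, we split $Q$ into $O(\log K)$ sets $Y$ on which the multiplicity is comparable to some $\mathsf n$. By the definition of $V_\tau$,
\[
\mathsf n\int_YV^q\lesssim K^{C\varepsilon}\,\#\mathbb T\,|T|W^q.
\]
Since $(r/2-1)/q'=1/q$, H\"older's inequality and \eqref{refined} yield
\[
\int_YV\Big|\sum_{T\in\mathbb T}g_T\Big|^2\lesssim_\varepsilon K^{C\varepsilon}\Big(\mathsf n\int_YV^q\Big)^{1/q}\big(\#\mathbb T\,|T|\alpha^r\big)^{1/q'}\lesssim K^{C\varepsilon}\,\#\mathbb T\,|T|W\alpha^2.
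\]
Summing over $Y$, $\mathbb T$ and $Q$, and using \eqref{bernstein}, we obtain the lemma with $\fD\lesssim_\varepsilon K^{C\varepsilon}$. \qed

\begin{thebibliography}{99}

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. \textbf{196} (2006), 261--302.

\bibitem{BSW} M. Berta, D. Sutter and M. Walter, \emph{Quantum Brascamp--Lieb dualities}, arXiv:1909.02383.

\bibitem{BKS} N. Bez, S. Kinoshita and S. Shiraki, \emph{Boundary Strichartz estimates and pointwise convergence for orthonormal systems}, Trans. London Math. Soc. \textbf{11} (2024).

\bibitem{BLN} N. Bez, S. Lee and S. Nakamura, \emph{Maximal estimates for the Schr\"odinger equation with orthonormal initial data}, Selecta Math. \textbf{26} (2020).

\bibitem{Bourgain} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. \textbf{130} (2016), 393--396.

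\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024); arXiv:2302.11877.

\bibitem{Carleson} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, Lecture Notes in Math. \textbf{779}, Springer, 1980, 5--45.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, Lecture Notes in Math. \textbf{908}, Springer, 1982, 205--209.

\bibitem{DGL} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. \textbf{186} (2017), 607--640.

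\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. \textbf{189} (2019), 837--861.

\bibitem{FR} O. Fawzi and R. Renner, \emph{Quantum conditional mutual information and approximate Markov chains}, Comm. Math. Phys. \textbf{340} (2015), 575--611.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, \emph{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{FS} R. L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017), 1649--1691.

\bibitem{Guth} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 147--153.

\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

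\bibitem{JKS} E. Jeong, H. Ko and S. Shiraki, \emph{Maximal estimates of the Schr\"odinger operators with quadratic potential for orthonormal systems}, arXiv:2610.23646.

\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter, \emph{Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri Poincar\'e \textbf{19} (2018), 2955--2978.

\bibitem{LW} K. Li and A. Winter, \emph{Squashed entanglement, $k$-extendibility, quantum Markov chains, and recovery maps}, Found. Phys. \textbf{48} (2018); arXiv:1410.4184.

\bibitem{LR} E. H. Lieb and M. B. Ruskai, \emph{Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. \textbf{14} (1973), 1938--1941.

\bibitem{Wilde} M. M. Wilde, \emph{Recoverability in quantum information theory}, Proc. R. Soc. A \textbf{471} (2015); arXiv:1505.04661.

\bibitem{Winter} A. Winter, \emph{Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints}, Comm. Math. Phys. \textbf{347} (2016), 291--313.

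\end{thebibliography}

\end{document}
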